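\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Monopole pair production near threshold:\\ discrete symmetries with radiation to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the production of a free monopole-antimonopole pair, with any number of photons, at an energy $E$ slightly above the threshold $2M$. The known P and C selection rules refer to a two-body final state and do not give a rate. We show that near threshold the problem can be solved at strong coupling, by expanding in the inverse of $\kappa=g^2/4\pi$. The Dirac string never enters. Assuming, as in other threshold laws, that short distances act as a generic local source, we find the inclusive cross section for every monopole spin and every $J^{PC}$, up to one constant per channel. It is a Wright function of $\kappa^{5/2}E/M$. It starts as $E^\nu$, where the discrete symmetries fix $\nu=0$, $4$ or $6$, and then grows as $\exp[1.976\,\kappa(E/M)^{2/5}]$ in all channels. For spinless monopoles the prohibition of one-photon production is replaced by the law with $\nu=4$. For spin 1/2 the equal-helicity rule survives the radiation. A semiclassical expansion gives the next term of the exponent and, together with unitarity, shows that production near threshold is exponentially small in $\kappa$, for elementary as well as composite monopoles.
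\end{abstract}

\maketitle

\section{Introduction}

Few statements about the production of Dirac monopoles \cite{Dirac} in particle collisions are independent of perturbation theory. Among them are the selection rules of Ignatiev and Joshi \cite{IJ}. A virtual photon cannot turn into two spinless monopoles, and it can turn into two spin 1/2 monopoles only if their helicities are equal. These rules concern a state of exactly two particles. A monopole, however, has the coupling
\begin{equation}
\kappa=\frac{g^2}{4\pi}\geq\frac{1}{4\alpha}\approx34 ,
\end{equation}
and radiates copiously. This raises several questions. What remains of the rules when the photons are summed over? How does the rate of a forbidden process depend on the energy? Can the energy dependence of an allowed process be calculated at such a coupling?

The answers matter for accelerator searches, which are mostly interpreted with tree-level cross sections (see \cite{Mitsou} for a review and \cite{AMMM} for a recent argument in favour of this practice). Such cross sections face two difficulties. The first is the dependence of the lowest-order amplitude on the Dirac string. Terning and Verhaaren \cite{TV} removed it in a model with small, confined magnetic charges. They recovered the quantum numbers of Ref.~\cite{IJ} and found that the single-photon amplitude of that model vanishes.

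The second difficulty is the size of $\kappa$. Milton \cite{Milton} summed the Coulomb exchanges, without radiation, and obtained cross sections close to the unitarity limit. On the other hand, Ruderman and Zwanziger pointed out long ago that radiation tends to make a newly created pair fall back together \cite{RZ} (see also \cite{NT}). For solitonic monopoles an exponential suppression is expected \cite{Witten,DN}, and it has been computed for solitons in two dimensions \cite{DL}. Gould, Ho and Rajantie \cite{GHR} gave an overlap argument, which they describe as incomplete, for a similar suppression of elementary monopoles. To our knowledge, the threshold behaviour with both the attraction and the quantized radiation included has not been found.

Our purpose is to find it. Let the collision energy be $2M+E$, where $M$ is the monopole mass. A pair can escape only if it radiates less than $E$. For small $E$ the relevant photons are emitted when the monopoles are already slow and far apart. There the orbit becomes classical as $\kappa\to\infty$, while the radiation remains a quantum field coupled with a strength of order one. This limit is soluble. For the inclusive cross section in a channel $J^{PC}$ it gives
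\begin{equation}
\sigma(E)=\sigma_\nu\,\Phi_\nu\!\left(\kappa^{5/2}E/M\right),\qquad
\Phi_\nu(x)=\sum_{k=0}^\infty\frac{A^k\,x^{\nu+2k/3}}{k!\,\Gamma(\nu+1+2k/3)},
\label{law}
\end{equation}
where $\sigma_\nu$ is a constant and
\begin{equation}
A=\frac{8\,\Gamma(2/3)^3}{3^{5/3}\pi}\approx1.013 .
\label{A}
\end{equation}
The discrete symmetries determine the integer $\nu$. The rule of Ref.~\cite{IJ} for spinless monopoles is the statement that $\nu\neq0$ in the $1^{--}$ channel. Coulomb resummation gives the term $k=\nu=0$.

The paper is organized as follows. Section II states our two assumptions and the Hamiltonian. Section III solves the limit of large $\kappa$. In Section IV we find $\nu$ for all spins and channels. Section V derives Eq.~(\ref{law}) and applies it to one-photon annihilation. In Section VI we use a semiclassical expansion to go further from threshold and to bound the size of the cross section. Section VII contains the conclusions.

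\section{The long-distance Hamiltonian and the source of the pair}

We work in the centre-of-mass frame, in Heaviside units, and write $r_0=\kappa/M$ for the classical radius of the monopole. The initial state has a fixed $J^{PC}$. It may be a virtual photon or a partial wave of two colliding particles. Radiation from the incoming beams is to be folded in afterwards in the usual way. Unless stated otherwise, P and C are conserved. We make two assumptions.

(A) \emph{Long distances.} The monopole is electrically neutral and has spin $s$, with no further degeneracy. Its size, as measured by its multipole moments and polarizabilities, is at most of order $r_0$. At distances much larger than $r_0$ the only light field is the photon.

(B) \emph{Locality.} The collision, together with everything that happens at separations of order $r_0$, acts as a local source of outgoing pairs. The source can be expanded in $Er_0$ and in the radiation fields at the origin, which enter as $gr_0^2\bm B$ and $gr_0^2\bm{\mathcal E}$, with a factor $r_0$ for each derivative. The lowest term permitted by the symmetries does not vanish accidentally.

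Assumption (A) does not distinguish elementary from composite monopoles. Assumption (B) is the one behind Wigner's threshold laws \cite{Wigner}. It excludes long-lived intermediate states, such as a narrow resonance at threshold. It places no restriction on the overall strength of the source.

Let $\bm r=r\bm n$ point from the antimonopole to the monopole. The pair has no net charge. Its leading coupling to long waves is $-g\bm r\cdot\bm B(0)$, where
\begin{equation}
\bm B(0)=\int d\omega\left(\frac{\omega^3}{6\pi^2}\right)^{1/2}
[\bm a(\omega)+\bm a^\dagger(\omega)],\qquad
[a_i(\omega),a_j^\dagger(\omega')]=\delta_{ij}\delta(\omega-\omega').
\end{equation}
The operators $\bm a$ annihilate magnetic dipole photons. The Hamiltonian is the dual of the standard dipole Hamiltonian of positronium:
\begin{equation}
H=\frac{\bm p^2}{M}-\frac{\kappa}{r}
+\int d\omega\,\omega
\left(\bm a-\sqrt{\frac{2\kappa\omega}{3\pi}}\,\bm r\right)^{\!\dagger}\!\cdot
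\left(\bm a-\sqrt{\frac{2\kappa\omega}{3\pi}}\,\bm r\right)+H' .
\label{H}
\end{equation}
Here $H'$ is the free energy of photons of all other multipolarities. The cross term in the integral is $-g\bm r\cdot\bm B(0)$, and the term in $r^2$ cancels the static level shift that it produces. Only field strengths occur, so no string direction has to be chosen.

\section{The limit of large magnetic charge}

Let us introduce
\begin{equation}
\omega_*=M\kappa^{-5/2},\qquad h=\kappa^{-3/2},\qquad
r=\kappa r_0\rho,\qquad\omega=\omega_*w,\qquad E=\omega_*x,
\end{equation}
and normalize $\bm a$ to $\delta(w-w')$. We cut off the photon frequencies at $w=\Lambda>x$. It will turn out that $\Lambda$ affects only the normalization of the source. Equation (\ref{H}) becomes
\begin{align}
\frac{H}{\omega_*}&=-h\nabla_\rho^2-\frac{1}{h\rho}+K,\label{Hs}\\
K&=\int_0^\Lambda dw\,w\,(\bm a-f\rho\bm n)^\dagger\cdot(\bm a-f\rho\bm n)+\frac{H'}{\omega_*},
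\qquad f^2=\frac{2w}{3\pi}.
\end{align}
The coupling has dropped out of $K$. It survives only in $h$, which acts as a Planck constant for the relative motion.

We may therefore use the separation as a clock, as in Mott's treatment of heavy projectiles \cite{Mott}. Write the wave function as
\begin{equation}
\Psi=2^{-1/2}\rho^{-3/4}e^{2i\sqrt\rho/h}\,\chi(t,\bm n),\qquad\rho=(3t)^{2/3}.
\label{sub}
\end{equation}
The function $\chi$ also carries the spin and photon variables. Since $dt=\sqrt\rho\,d\rho/2$, we have $|\Psi|^2\rho^2d\rho=|\chi|^2dt$, and the substitution is unitary. The terms of order $1/h$ in Eq.~(\ref{Hs}) cancel, and one finds exactly
\begin{equation}
\frac{H}{\omega_*}=H_0+hR,\qquad H_0=-i\partial_t+K(t),\qquad
R=-\partial_t\frac{\rho}{4}\partial_t+\frac{\bm L^2+3/16}{\rho^2},
\label{exact}
\end{equation}
where $\bm L$ is the orbital angular momentum.

Let $U(t,t')$ solve $i\partial_tU=K(t)U$ with $U(t',t')=1$. For a time $T\geq0$, the evolution generated by $H_0$ is $\chi_T(t)=U(t,t-T)\chi(t-T)$. Take a smooth packet, supported in a compact interval of $t>0$, whose photon part is a displaced state of finitely many photons. Because $K$ describes linearly driven oscillators, $\chi_T$ is again such a packet, and it moves outwards. Thus $\|R\chi_T\|$ is finite and independent of $h$. Duhamel's formula gives
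\begin{equation}
\left\|e^{-iTH/\omega_*}\chi-\chi_T\right\|\leq h\int_0^TdT'\,\|R\chi_{T'}\|=O(h),
\end{equation}
however $H$ is modified near the origin. We take $h\to0$ first and then follow the pair to large $t$.

The stationary outgoing solutions of $H_0\chi=x\chi$ are
\begin{equation}
\chi(t)=e^{ixt}\,U(t,0)\chi_0 .
\end{equation}
The region $r\sim r_0$ has shrunk to $t\sim h\to0$, so the boundary value $\chi_0$ is the source of assumption (B). The outgoing flux is $\|\chi_0\|^2$.

Only part of this flux escapes. By Eq.~(\ref{Hs}) the mechanical energy of the pair is $x-K$, so we need $K$ at late times. With $U=U(t,0)$, the operator $\bm b=U^\dagger(\bm a-f\rho\bm n)U$ obeys $i\dot{\bm b}=w\bm b-if\dot\rho\,\bm n$. Hence
\begin{equation}
\bm b=e^{-iwt}[\bm a-\beta_t(w)\bm n],\qquad
\beta_t(w)=f\int_0^tdt'\,e^{iwt'}\dot\rho(t').
\end{equation}
As $t\to\infty$, $\beta_t$ tends to
\begin{equation}
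\beta(w)=fG\,e^{i\pi/3}w^{-2/3},\qquad G=3^{2/3}\Gamma(5/3).
\end{equation}
The bound $|\beta_t|\leq\text{const}\cdot fw^{-2/3}$ holds uniformly in $t$, so the convergence also holds in $L^2(0,\Lambda)$. The photon spectrum is
\begin{equation}
|\beta(w)|^2=\frac{2G^2}{3\pi}\,w^{-1/3}=A\,\frac{w^{-1/3}}{\Gamma(2/3)},
\label{beta}
\end{equation}
with $A$ as in Eq.~(\ref{A}). The Fourier transform of the zero-energy Coulomb orbit is familiar from the theory of highly excited atoms \cite{GDK}. The finiteness of the classical photon number at the escape threshold was recently discussed in Ref.~\cite{Good}.

It follows that $U^\dagger KU$ tends to $DH_\gamma D^\dagger$, where $H_\gamma$ is the free photon energy and
\begin{equation}
D=\exp\int_0^\Lambda dw\,\left(\beta\,\bm n\cdot\bm a^\dagger-\beta^*\,\bm n\cdot\bm a\right).
\end{equation}
A pair left with negative energy eventually turns back. By then its photons have departed, so it cannot contribute to a final state with free monopoles. We conclude that \emph{in the limit of large $\kappa$ the inclusive cross section for a free pair is}
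\begin{equation}
\sigma\propto\langle\chi_0|\,D\,\theta(x-H_\gamma)\,D^\dagger\,|\chi_0\rangle .
\label{master}
\end{equation}

The omitted effects can be estimated by power counting at $\rho\sim w\sim1$, where the squared velocity and $r_0/r$ are both of order $1/\kappa$. Relativistic corrections to the potential and kinetic energy belong in the phase of Eq.~(\ref{sub}), and change $\rho(t)$ by a fraction $1/\kappa$. Higher multipoles and the couplings of the spins change the emission probabilities by at most the same fraction. The operator $hR$ and the higher terms of the source are of order $h$ or smaller. The usual infrared tail $dw/w$ appears only for $w\lesssim h^{3/2}$, and with a coefficient of order $h$. The relative error of Eq.~(\ref{master}) at fixed $x$ is therefore of order $1/\kappa$.

Assumption (A) leaves out light charged fermions, and for $M\sim1$~TeV the electron is light compared with $\omega_*$. Since $eg$ is of order one, fermion modes of frequency $1/r$ and above contribute to the action of the pair at order $\kappa^0$, against $\kappa$ for the photon. Softer modes see a small neutral object and are excited with a probability of order $(eg\,r\omega_*)^2\sim1/\kappa$. Such fermions should thus enter at relative order $1/\kappa$, up to logarithms, provided that they give the pair no additional low-lying states. We have not gone beyond this estimate.

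\section{Discrete symmetries and the source}

We use the conserved parity, which reverses magnetic charge \cite{Ramsey,Weinberg,IJ}. On a monopole-antimonopole pair of orbital momentum $L$ and total spin $S$, C acts in the usual way, while CP acts as the ordinary parity $(-1)^{L+2s}$ of a particle-antiparticle pair. Therefore
\begin{equation}
P=(-1)^{S+2s},\qquad C=(-1)^{L+S},\qquad 0\leq S\leq2s .
\label{PC}
\end{equation}
For $s=0$ and $1/2$ these are the assignments of Refs.~\cite{IJ,TV}. The vector $\bm n$ is even under P, which both reflects and interchanges the poles, and odd under C. So is $\bm a$. Consequently \emph{the operator $\bm n\cdot\bm a(w)$ commutes with rotations, P and C}.

If Eq.~(\ref{PC}) can supply the given $J^{PC}$, the leading source contains no photon, and we set $\nu=0$. Otherwise the source must contain the radiation field. A field of multipole order $\ell$ at the origin creates a photon with amplitude proportional to $w^{\ell+1/2}$. Its spectrum is
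\begin{equation}
w^{\nu-1}dw,\qquad\nu=2\ell+2 .
\label{spec}
\end{equation}
A dipole photon gives $\nu=4$ and a quadrupole photon gives $\nu=6$. Two photons give a total energy spectrum with $\nu\geq8$. By (B) the smallest possible $\nu$ dominates.

We first list the sources with no photon. The states with $S=0$ have $P=(-1)^{2s}$ and $C=(-1)^J$. For $S\geq1$ and $J\geq1$, $L$ takes both even and odd values, so both signs of $C$ occur. For $J=0$ we have $L=S$ and $C=+1$. For $s\geq1$ the values $S=1$ and $S=2$ provide both parities. The channels that \emph{cannot} be reached are therefore
\begin{equation}
\begin{array}{ll}
s=0:&\text{all except those with }P=+1,\ C=(-1)^J;\\
s=1/2:\quad&0^{+-},\text{ and those with }P=-1,\ C=(-1)^{J+1};\\
s\geq1:&0^{+-}\text{ and }0^{--}.
\end{array}
\label{forb}
\end{equation}

Next we add one dipole photon. It can be electric ($1^{--}$) or magnetic ($1^{+-}$), so the parity can be chosen at will. We need only a pair state of charge parity $-C$ and a suitable angular momentum. For $J\geq1$ one of the states with $S=0$ and $L=J$ or $J+1$ will do. For $J=0$ the pair must have angular momentum one. Such states exist with both charge parities if $s\geq1/2$, but only with negative charge parity if $s=0$. The only channels still missing are $0^{+-}$ and $0^{--}$ for $s=0$. They are reached by a pair with $L=2$ and an electric or magnetic quadrupole photon.

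Thus \emph{$\nu=0$ outside the list (\ref{forb}), and $\nu=4$ inside it, except that $\nu=6$ for spinless monopoles in the channels $0^{+-}$ and $0^{--}$}.

The symmetries have a further consequence. In every channel the leading source satisfies
\begin{equation}
\bm n\cdot\bm a(w)\,\chi_0=0 .
\label{vac}
\end{equation}
This is obvious for $\nu=0$. For $\nu>0$ the left side is a state with no photon and with the same $J^{PC}$ as $\chi_0$, and in the channels (\ref{forb}) no such state exists. So the photon that lifts a selection rule does not interfere with those radiated along the orbit.

\section{Discrete symmetries and inclusive cross sections}

We can now evaluate Eq.~(\ref{master}). At fixed $\bm n$ the operator $D$ acts only on the modes $\bm n\cdot\bm a$, which by Eq.~(\ref{vac}) are empty in $\chi_0$. In $D^\dagger\chi_0$ they are in a coherent state. The probability of finding $k$ photons in these modes is
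\begin{equation}
\frac{e^{-N}}{k!}\prod_{i=1}^k|\beta(w_i)|^2dw_i,\qquad N=\int_0^\Lambda dw\,|\beta|^2 .
\end{equation}
For $\nu>0$ there is one more photon, independently distributed according to Eq.~(\ref{spec}). Neither distribution depends on $\bm n$ or on the spins. The total photon energy must be less than $x$, and since $x<\Lambda$ the cutoff plays no part in this integration. We use Eq.~(\ref{beta}) and Dirichlet's integral
\begin{equation}
\int_{w_i>0}\theta\Big(x-\sum_iw_i\Big)\prod_i\frac{w_i^{p_i-1}dw_i}{\Gamma(p_i)}
=\frac{x^{\sum p_i}}{\Gamma(1+\sum p_i)},
\end{equation}
with $p_i=2/3$ for each photon from the orbit and $p_i=\nu$ for the photon from the source, if there is one. The result is
\begin{equation}
\sigma\propto e^{-N}\sum_{k=0}^\infty\frac{A^kx^{\nu+2k/3}}{k!\,\Gamma(\nu+1+2k/3)} .
\label{sum}
\end{equation}
The factor $e^{-N}$ accounts for the virtual photons. It is independent of $x$ and is absorbed into the strength of the source, after which $\Lambda$ can be removed.

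This establishes Eq.~(\ref{law}). \emph{Under assumptions (A) and (B), for $\kappa\to\infty$ at fixed $x=\kappa^{5/2}E/M$, the inclusive cross section for any spin and any $J^{PC}$ is a constant times $\Phi_\nu(x)$, with $\nu$ as found in Section IV.}

The series is $x^\nu$ times Wright's generalized Bessel function \cite{Wright}. Term by term, it is the inverse Laplace transform
\begin{equation}
\Phi_\nu(x)=\int\frac{d\lambda}{2\pi i}\,\lambda^{-\nu-1}\exp\left(x\lambda+A\lambda^{-2/3}\right).
\label{lap}
\end{equation}
For large $x$ the saddle point at $\lambda=y/x$ gives
\begin{equation}
\Phi_\nu(x)\simeq\left(\frac xy\right)^{\nu}\sqrt{\frac{3}{10\pi y}}\;e^{5y/2},\qquad
y=\left(\frac{2A}{3}\right)^{3/5}x^{2/5}\approx0.790\,\kappa\left(\frac EM\right)^{2/5}.
\label{asym}
\end{equation}
The growth sets in very early. For the minimal Dirac charge $\omega_*\approx1.5\times10^{-4}M$. At $E=10^{-3}M$ the series gives $\Phi_0\approx17$, whereas Coulomb resummation alone would give $1$.

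Consider now annihilation through one photon, $J^{PC}=1^{--}$. For spinless monopoles this channel is in the list (\ref{forb}), so
\begin{equation}
\sigma_{s=0}\propto x^4\left(1+0.354\,x^{2/3}+\dots\right).
\end{equation}
The pair has $P=+1$, so the required photon is an electric dipole. An example of an interaction that produces it is $\phi^\dagger\phi\,F_{\mu\nu}F^{\mu\nu}$, where $\phi$ is the monopole field and one factor of $F$ belongs to the virtual photon. The same law holds for a virtual $Z$ boson when only CP is conserved. Indeed, a spinless pair with $J=1$ is CP-odd, and the proof of Eq.~(\ref{vac}) then needs only rotations and CP. By Eq.~(\ref{asym}), $\Phi_4/\Phi_0\propto x^{12/5}$ at large $x$. Thus \emph{the selection rule for spinless monopoles changes the power in front of the inclusive cross section and leaves its exponential growth unchanged}.

For spin 1/2, Eq.~(\ref{PC}) allows exactly one source without photons, the $^1P_1$ state of Ref.~\cite{IJ}:
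\begin{equation}
\chi_0\propto(\bm n\cdot\bm\epsilon)\,|S=0\rangle ,
\end{equation}
where $\bm\epsilon$ is the polarization of the virtual photon. P and C do not force its coefficient to vanish, and by (B) we take it to be nonzero. The evolution operator $U$ commutes with $\bm n$ and with both spins. Hence \emph{at leading order in $1/\kappa$ the pair stays in the spin singlet, and has equal helicities, however many photons are emitted}. Its angular distribution remains $|\bm n\cdot\bm\epsilon|^2$, which is $\sin^2\theta$ for unpolarized relativistic $e^+e^-$ beams. The cross section is proportional to $\Phi_0$.

The calculation also describes the final state without free parameters. The $k$th term of Eq.~(\ref{sum}) is the weight of events with $k$ photons from the orbit. The radiated energy has the distribution $d\Phi_\nu(w)/\Phi_\nu(x)$ on $0\leq w\leq x$. The mean photon number and the mean kinetic energy of the pair are therefore
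\begin{equation}
\langle k\rangle=\frac32\left(\frac{x\Phi_\nu'}{\Phi_\nu}-\nu\right)\simeq\frac{3y}{2},\qquad
\langle E_{\rm kin}\rangle=\omega_*\frac{\Phi_{\nu+1}(x)}{\Phi_\nu(x)}\simeq\frac Ey ,
\end{equation}
where the last forms hold for large $y$. In that regime the photons carry most of the excess energy, and the monopoles are slower than two-body kinematics would imply.

\section{The exponent further from threshold}

We now let $\kappa\to\infty$ at a small fixed value of $\delta=E/M$. This is a semiclassical expansion of the kind used for instanton-induced cross sections \cite{KRT}, and its errors are estimated by power counting. Since $Er_0=\kappa\delta$ is no longer small, we need (B) in its semiclassical form. We assume that, apart from a prefactor, the logarithm of the source is $\kappa$ times a regular function of $E/M$ and of the fields in units of $g/r_0^2$.

Let $\tau=\lambda/\omega_*$ be the Laplace variable conjugate to $E$, and put $v=(r_0/\tau)^{1/3}$. Equation (\ref{lap}) says that the Laplace transform of $\sigma$ is proportional to $\tau^{-\nu-1}e^W$, with
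\begin{equation}
W=\int dN(\omega)\,e^{-\omega\tau}=A\kappa v^2 ,
\label{W}
\end{equation}
where $dN$ is the photon spectrum of the orbit. In the path integral for the pair, times of order $\tau$ contribute a mechanical action of order $\kappa/v$ and a radiative term of order $\kappa v^2$. The mechanical action is stationary and cancels between the amplitude and its conjugate. Radiation displaces the orbit by a fraction $v^3$, which changes $W$ at order $\kappa v^5$. At the saddle point $v^5\sim\delta$, so the energy dependence of the source enters at the same order, and the two can combine to give a logarithm. The field dependence of the source enters at order $\kappa v^7$. The term of order $\kappa v^4$ is therefore universal. It comes from the first relativistic correction to $dN$.

For radial motion, with each pole moving at the speed $u=\dot r/2$, the Darwin Lagrangian \cite{LL} is
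\begin{equation}
\mathcal L=Mu^2+\frac{Mu^4}{4}+\frac{\kappa}{r}(1+u^2).
\end{equation}
The corresponding energy is $Mu^2+3Mu^4/4-\kappa(1-u^2)/r$. Setting it to zero gives $u^2=(r_0/r)(1-7r_0/4r)$. With $t$ now in physical units, integration yields
\begin{equation}
r(t)=(9r_0t^2)^{1/3}-\frac74r_0+\dots
\end{equation}
Two opposite poles at $\pm r\bm n/2$ emit photons, at an angle $\arccos c$ to $\bm n$, with the distribution
\begin{equation}
dN=\frac{\kappa}{2\pi}\,\omega\,d\omega\,(1-c^2)\,dc\,|j|^2,\qquad
j=-i\omega\int_0^\infty dt\,e^{i\omega t}\,\frac{2}{\omega c}\sin\frac{\omega cr}{2}.
\end{equation}
We expand the last factor as $r-\omega^2c^2r^3/24$ and use $-i\omega\int_0^\infty dt\,t^pe^{i\omega t}=\Gamma(p+1)(-i\omega)^{-p}$. This gives
\begin{equation}
j=G\,r_0^{1/3}e^{i\pi/3}\omega^{-2/3}-\frac{7-3c^2}{4}\,r_0+\dots
\end{equation}
The unknown region $t\lesssim r_0$ contributes only $O(\omega r_0^2)$ to $j$. Electric dipole moments of the poles emit photons of the opposite parity, which do not interfere with the leading term in the total number. The mean of $c^2$ with weight $1-c^2$ is $1/5$, so
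\begin{equation}
\frac{dN}{d\omega}=\frac{2\kappa}{3\pi}\left[G^2r_0^{2/3}\omega^{-1/3}-\frac85\,G\,r_0^{4/3}\omega^{1/3}+\dots\right].
\end{equation}
Inserting this in Eq.~(\ref{W}), and using $\Gamma(5/3)\Gamma(4/3)=4\pi/(9\sqrt3)$, we find
\begin{equation}
W=\kappa\left(Av^2-A'v^4+\dots\right),\qquad A'=\frac{64\cdot3^{1/6}}{135}\approx0.569 .
\end{equation}
The inverse transform is governed by the stationary value of $\kappa\delta v^{-3}+W$, which to leading order lies at $v^5=3\delta/2A$. Thus $\ln[\sigma(E)/\sigma_\nu]=\kappa F(\delta)+O(\ln\kappa)$, where
\begin{align}
F(\delta)&=\frac52\left(\frac{2A}{3}\right)^{3/5}\delta^{2/5}
-A'\left(\frac{3}{2A}\right)^{4/5}\delta^{4/5}+O(\delta\ln\delta)\nonumber\\
&\approx1.976\,\delta^{2/5}-0.779\,\delta^{4/5}.
\label{F}
\end{align}
At $\delta=10^{-2}$ the second term is 6\% of the first.

This growth limits the normalization. Choose a small $\delta_0$, independent of $\kappa$, for which Eq.~(\ref{F}) applies. In a collision of two light particles, unitarity bounds the partial cross section at $\delta_0$ by a constant times $(2J+1)/M^2$. At lower energies, therefore,
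\begin{equation}
M^2\sigma(E)\leq\exp\left\{-\kappa\,[F(\delta_0)-F(\delta)]+O(\ln\kappa)\right\}.
\label{bound}
\end{equation}
Since $F(0)=0$ and $F(\delta_0)>0$, \emph{the production of free monopoles near threshold is exponentially small in $\kappa$, in every fixed partial wave and for every spin}. No model of the monopole's interior has been used beyond the stated assumptions. Under them, neither the tree-level nor the Coulomb-resummed cross section can describe the threshold region.

For $\delta_0=10^{-2}$ the exponent $\kappa F(\delta_0)$ is about 10 for one Dirac charge and about 40 for two. The bound is thus much weaker than the conjectured factor $e^{-4/\alpha}$ \cite{DN,GHR}, and it says nothing about $E\gtrsim M$.

\section{Conclusion}

Near threshold, monopole pair production can be treated by an expansion in $1/\kappa$. Assuming ordinary electrodynamics at long distances and a generic local source, we have obtained its leading term, Eq.~(\ref{law}), which includes any number of real and virtual photons. It turns the two-body selection rules of Ref.~\cite{IJ} into statements about inclusive rates, for all spins and all $J^{PC}$. The discrete symmetries decide whether the cross section starts as a constant, as $E^4$ or as $E^6$. Spinless monopoles produced through one photon follow the $E^4$ law, and spin 1/2 monopoles keep equal helicities. Above $E\sim M\kappa^{-5/2}$ all channels grow with the same exponent, Eq.~(\ref{F}). Within the semiclassical expansion, unitarity then requires the cross section at threshold to be exponentially small. The constants $\sigma_\nu$ depend on the physics at distances of order $r_0$ and have not been calculated here.

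\end{document}
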